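\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\uAut}{\underline{Aut}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\GL}{\mathrm{GL}}
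\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ss}{\mathrm{ss}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oK}{\overline{K}}
\newcommand{\git}{/\!\!/}

\title[Moduli of $\cG$-bundles over an arbitrary base]{Moduli of $\cG$-bundles under nonconnected and nonsmooth group schemes over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct moduli spaces of semistable principal bundles under a possibly nonconnected reductive group scheme $\cG$ on a family of smooth projective curves over a noetherian base, with no condition on the residue characteristics. They are projective over the moduli space of $\cG/\cG^\circ$-torsors. In particular they are projective over a field, which removes the characteristic zero hypothesis from a theorem of Olsson, Reppen and Tajakka. We also obtain quasi-projective moduli spaces for geometrically reductive group schemes that are not smooth, and we show that these need not be projective. Both results come from one construction, which applies to the sections of any affine fibre bundle.
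\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a noetherian scheme, let $f\colon C\to S$ be a smooth projective family of geometrically connected curves, and let $\cG$ be an affine group scheme over $C$. Suppose first that $S$ is the spectrum of an algebraically closed field of characteristic zero and that $\cG$ is reductive, possibly nonconnected. Olsson, Reppen and Tajakka \cite[Theorem 1.1]{ORT} showed that the semistable $\cG$-bundles then have a projective good moduli space. The purpose of this paper is to prove such a theorem over any base, and to extend it to group schemes that are not smooth.

Several things change outside characteristic zero. Semistability can no longer be tested on the adjoint bundle. Stabilizers need not be linearly reductive, so good moduli spaces have to be replaced by Alper's adequate moduli spaces \cite{Alp}; the two notions agree over $\mathbb{Q}$. Torsors under the group of components can have bad reduction. Finally, natural examples such as the odd orthogonal groups in characteristic $2$ fail to be smooth.

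\subsection{Moduli of \texorpdfstring{$\cG$}{G}-bundles}
For a constant connected reductive group over $\mathbb{C}$ the moduli space is due to Ramanathan \cite{Ram}. G\'omez, Langer, Schmitt and Sols \cite{GLSS} constructed it for semisimple groups in every characteristic, and Heinloth's semistable reduction theorem \cite{Hei08,Hei10} shows that it is projective. Split connected groups on families of curves are treated by Heinloth and Schmitt \cite{HS} over a discrete valuation ring, and by Fernandez Herrero and Zhang \cite{FZ} over a noetherian base under assumptions on the residue characteristics. For nonconstant connected groups over a field there are the results of \cite{BS} and \cite[Section 8]{AHLH} in characteristic zero, and those of \cite{Hei17} on the stable locus. These three papers also allow parahoric fibres, which we do not consider.

As in \cite{ORT}, we call $\cG$ \emph{reductive} if it is smooth and affine and its geometric fibres have reductive identity component. We put $\Gamma=\cG/\cG^\circ$. Following Behrend \cite{Beh}, a $\cG$-bundle $E$ on a geometric fibre of $C$ is \emph{semistable} if $\deg\Lie(P)\le0$ for every parabolic subgroup $P\subset\uAut(E)^\circ$. In characteristic zero this is the notion of \cite[Section 3.2]{ORT}.

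\begin{theorem}\label{thm:main}
Let $\cG$ be a reductive group scheme over $C$ which has a faithful representation, and assume that $\Gamma$ is finite over $C$.
\begin{enumerate}[(1)]
\item The semistable bundles form an open substack $\Bun^\Ss_\cG\subset\Bun_\cG$. Each of its connected components is of finite type over $S$ and admits an adequate moduli space $M$ which is quasi-projective over $S$.
\item The stack $\Bun_\Gamma$ admits an adequate moduli space $M_\Gamma$, quasi-finite and separated over $S$, and the morphism $M\to M_\Gamma$ is projective.
\end{enumerate}
Thus $M$ is projective over $S$ if and only if its image in $M_\Gamma$ is finite over $S$. This holds whenever the order of $\Gamma$ is invertible on $S$, and whenever $S$ is the spectrum of a field.
\end{theorem}

A faithful representation always exists if $S$ is normal (see Section \ref{sec:notation}). Projectivity over $S$ can fail when the order of $\Gamma$ is not invertible (Example \ref{ex:wild}). Over a field the condition on $\Gamma$ can be dropped, and we obtain \cite[Theorem 1.1]{ORT} in every characteristic.

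\begin{corollary}\label{cor:field}
Let $S$ be the spectrum of an algebraically closed field and let $\cG$ be any reductive group scheme over $C$. Every connected component of $\Bun_\cG^\Ss$ admits a projective adequate moduli space.
\end{corollary}

\subsection{Nonsmooth group schemes}
A flat affine group scheme $\cG$ of finite type is \emph{geometrically reductive} if $\rB\cG\to C$ is an adequate moduli space \cite[Section 9]{Alp}. Examples are the group schemes of Theorem \ref{thm:main}, all finite flat group schemes, and all constant groups over an algebraically closed field whose reduced identity component is reductive.

Fix a faithful representation $\cG\subset\SL(V)$. Say that a filtration of the associated vector bundle $V_E$ is \emph{compatible} with $E$ if the degeneration of $V_E$ to its associated graded lifts to a degeneration of $E$. We call $E$ \emph{$V$-semistable} if $\sum_i i\deg\gr^iV_E\le0$ for all compatible filtrations. This is the Hilbert--Mumford condition of \cite{Hei17} for the determinant of cohomology.

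\begin{theorem}\label{thm:flat}
Let $\cG\subset\SL(V)$ be a geometrically reductive group scheme over $C$. The $V$-semistable bundles form an open substack of $\Bun_\cG$ of finite type over $S$. It admits an adequate moduli space, quasi-projective over $S$, to which a positive power of $(\det Rf_*V_E)^{-1}$ descends as a relatively ample line bundle.
\end{theorem}

Here the moduli space need not be projective even over a field (Example \ref{ex:alpha}), and we do not determine the nonsmooth $\cG$ for which it is. The existence statements above are deduced from the following result, in which semistability is defined in the same way (Definition \ref{def:ss}).

\begin{theorem}\label{thm:sect}
Let $Y$ be any affine $C$-scheme of finite type with an action of $\SL_n$. Let $\cX$ be the stack of pairs $(F,s)$, where $F$ is an $\SL_n$-bundle on $C$ and $s$ is a section of the associated $Y$-bundle. The semistable pairs form an open substack $\cX^\Ss$ of finite type over $S$. It admits an adequate moduli space, quasi-projective over $S$, to which a positive power of $(\det Rf_*F)^{-1}$ descends as a relatively ample line bundle.
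\end{theorem}

In characteristic zero, moduli of such pairs were constructed by Schmitt \cite{Sch} and by Halpern-Leistner and Fernandez Herrero \cite{HF}. Our proof uses geometric invariant theory. The affine quotient that serves as a parameter space is modelled on the pseudo $G$-bundles of \cite{Sch,GLSS}, and the count of sections is the one of Le Potier and Simpson \cite{Sim}. In positive characteristic a destabilizing filtration may exist only over an inseparable extension of the function field. We allow such filtrations throughout, and show that they contain too few global sections to affect the Hilbert--Mumford criterion. For projectivity we use Heinloth's theorem for constant groups over a field as an input.

\subsection{Outline}
Section \ref{sec:notation} fixes notation and lists the results that we quote. Section \ref{sec:sect} proves Theorem \ref{thm:sect}. In Section \ref{sec:bundles} we deduce Theorem \ref{thm:flat}, compare the two notions of semistability, and prove Theorem \ref{thm:main} and Corollary \ref{cor:field}. The examples are in Section \ref{sec:examples}.

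\section{Notation}\label{sec:notation}

We assume that $S$ is connected. Let $g$ be the genus of the fibres of $f$, and let $\cO(1)$ be a relatively ample line bundle, of degree $h$ on the fibres. The letter $k$ denotes an algebraically closed field with a morphism $\Spec k\to S$, and $K$ is the function field of $C_k$. A morphism is \emph{quasi-projective} if it is of finite type and has a relatively ample line bundle, and \emph{projective} if it is also proper. For a cocharacter $\lambda$ of $\GL_N$, the sum of its weights is $\tr\lambda$. All limits are taken as $t\to0$.

For a stack $\cY$ over $C$ we write $\Sect(\cY)$ for its restriction of scalars to $S$, so that $\Bun_\cG=\Sect(\rB\cG)$. The functor $\Sect$ takes affine morphisms of finite type to affine morphisms of finite type, and open immersions to open immersions.

A representation is a vector bundle on $C$ with a linear action, and it is \emph{faithful} if its kernel is trivial. If $V$ is faithful, then $V\oplus(\det V)^{-1}$ is faithful with trivial determinant. If $S$ is normal and $\cG$ is reductive with $\Gamma$ finite, then the radical of $\cG^\circ$ is isotrivial, so $\cG^\circ$ has a faithful representation by \cite{Gil}; inducing it gives one for $\cG$.

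We use the following facts. In (A1)--(A3), $S$ is affine and $G=\GL_N$ or $\SL_N$ acts on an affine $S$-scheme $W$ of finite type.

\begin{enumerate}[({A}1)]
\item The scheme $W\git G=\Spec\cO(W)^G$ is of finite type and is an adequate moduli space for $[W/G]$. The morphism $W\to W\git G$ is surjective, and after any base change it sends invariant closed subsets to closed subsets. Each geometric fibre contains a unique closed orbit. If $W'\subset W$ is closed and invariant, then $W'\git G\to W\git G$ is finite. See \cite{Ses} and \cite[Theorems 5.3.1, 6.3.3, 9.1.4]{Alp}.

\item Over an algebraically closed field, if the orbit closure of $w$ meets an invariant closed subset, then $\lim\lambda(t)w$ exists and lies in this subset for some cocharacter $\lambda$. If $v\ne0$ is a vector in a representation and $0\in\overline{Gv}$, there is a canonical parabolic $P(v)$, equal to $P(\lambda)$ for some $\lambda$ with $\lim\lambda(t)v=0$. It satisfies $P(\gamma v)=\gamma P(v)\gamma^{-1}$ for $\gamma\in G$, and it is unchanged by linear automorphisms commuting with $G$. See \cite[Theorems 1.4 and 3.4]{Kem}.

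\item Let $G=\GL_N$, and let $A_j$ be the module of functions with $\psi(\gamma w)=\det(\gamma)^{-j}\psi(w)$. Let $W^\Ss$ be the union of the loci $\psi\neq0$ for $\psi\in A_j$, $j>0$. Then $\Proj\bigoplus_{j\ge0}A_j$ is quasi-projective over $S$ and is an adequate moduli space for $[W^\Ss/G]$. A geometric point $w$ lies in $W^\Ss$ if and only if $\tr\lambda\le0$ whenever $\lim\lambda(t)w$ exists. This follows from (A1) and (A2) applied to $W\times\bA^1$, as in \cite{Kin}.

\item A representable adequately affine morphism to a stack with affine diagonal is affine \cite[Section 4.3]{Alp}. In particular, a faithful representation of a geometrically reductive $\cG$ gives an affine morphism $\rB\cG\to C\times\rB\GL_n$. A reductive $\cG$ with $\Gamma$ finite is geometrically reductive \cite[Theorem 9.7.6]{Alp}.

\item An adequate moduli space morphism of finite type satisfies the existence part of the valuative criterion, after an extension of the discrete valuation ring \cite[Theorem A.8]{AHLH}.

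\item Semistability of a connected reductive group scheme on $C_k$ is preserved and reflected by pullback to a finite separable cover \cite[Corollary 7.4]{Beh}.

\item Let $G$ be an adjoint semisimple group over $k$, of any characteristic, and let $R$ be a discrete valuation ring over $k$ with fraction field $L$. A semistable $G$-bundle on $C_L$ extends to a semistable bundle on $C_R$ after an extension of $R$ \cite{Hei08,Hei10}.
\end{enumerate}

\section{Moduli of sections of affine bundles}\label{sec:sect}

In this section we prove Theorem \ref{thm:sect}, so $\cX=\Sect([Y/\SL_n])$. We regard $F$ as a vector bundle with trivialized determinant. The theorem is Zariski local on $S$, and we assume that $S$ is affine.

\subsection{Semistability}
There are a representation $\rho$ of $\SL_n$ on a finite free $\bZ$-module, an integer $e\ge0$, and an equivariant closed immersion of $Y$ into the vector bundle $\rho\otimes\cO(e)$. Indeed, the algebra of $Y$ is generated by an equivariant coherent subsheaf. A twist of this sheaf is generated by a $\bZ$-finite subrepresentation of its global sections, and that is a quotient of a $\bZ$-free representation \cite[Proposition 3]{Ser}. We fix this immersion, so that $s$ is a section of $\rho(F)(e)$.

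Let $(F,s)\in\cX(k)$. A \emph{filtration} of $F$ is a finite decreasing filtration $(F^{\ge i})_{i\in\bZ}$ by subbundles with $\sum_i i\rk\gr^iF=0$. Its \emph{degree} is $\sum_i i\deg\gr^iF$. It is \emph{compatible} with $s$ if $s$ lies in $\rho(F)^{\ge0}(e)$. Equivalently, $\lim\mu(t)s$ exists at the generic point for one, or any, cocharacter $\mu$ splitting the filtration over $K$ or $\oK$. It is also equivalent that $s$ extends to a section of the $Y$-bundle associated with the Rees bundle $\bigoplus_iF^{\ge i}t^{-i}$ on $C_k\times\bA^1$.

\begin{definition}\label{def:ss}
The pair $(F,s)$ is \emph{semistable} if every compatible filtration has degree at most $0$.
\end{definition}

Let $T\subset\SL_n$ be the diagonal torus. Its cocharacters are the integer vectors $\mu=(\mu_1,\dots,\mu_n)$ with sum zero, and $\mu$ is \emph{dominant} if $\mu_1\ge\dots\ge\mu_n$. A complete flag $F_1\subset\dots\subset F_n=F$ and a dominant $\mu$ define a filtration, of degree
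\begin{equation}\label{eq:deg}
\sum_{j}\mu_j\deg(F_j/F_{j-1})=\sum_{j<n}(\mu_j-\mu_{j+1})\deg F_j .
\end{equation}
For a set $\Xi$ of weights of $\rho$, let $\sigma_\Xi$ be the cone of dominant real $\mu$ with $\langle\chi,\mu\rangle\ge0$ for all $\chi\in\Xi$. Choose a basis of $F_K$ of determinant one adapted to the flag, and let $\Xi$ be the set of weights occurring in $s$. Then the filtration given by $\mu$ is compatible with $s$ exactly when $\mu\in\sigma_\Xi$.

There are finitely many cones $\sigma_\Xi$. Choose finitely many integral generators for each, and let $c\ge0$ bound $\nu_1-\nu_n$ for all these generators $\nu$.

\subsection{Boundedness}
The proof of the next lemma starts from the maximal flags of Harder's reduction theory \cite{Har}.

\begin{lemma}\label{lem:bounded}
There is an integer $m\ge0$ such that, for every semistable pair $(F,s)$ on a geometric fibre, all Harder--Narasimhan slopes of $F$ lie in $[-m,m]$.
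\end{lemma}

\begin{proof}
Choose a complete flag in which $F_j/F_{j-1}$ is a line subbundle of $F/F_{j-1}$ of maximal degree $d_j$. By Riemann--Roch, $F_{j+1}/F_{j-1}$ has a line subbundle of degree at least $(d_j+d_{j+1})/2-g$. Hence $d_j-d_{j+1}\ge-2g$. We view $d=(d_j)$ as a cocharacter of $T$, and it suffices to bound its Euclidean norm.

Let $\Xi$ be the set of weights of $s$ in an adapted basis. Order the weights using the positive roots, and let $\chi$ be minimal in $\Xi$. The sum of the weight spaces $\rho_{\chi'}$ with $\chi'\not<\chi$ is stable under the Borel subgroup and has $\rho_\chi$ as a quotient. The associated subbundle contains $s$. So the $\chi$-component of $s$ is a nonzero global section of a sum of line bundles of degree $\langle\chi,d\rangle+eh$.

Let $\Xi'$ consist of the minimal elements of $\Xi$ and the simple roots. We have shown that
\[
\langle\chi,d\rangle\ge-\max(eh,2g)\qquad\text{for }\chi\in\Xi'.
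\]
Moreover $\sigma_\Xi$ is defined by the inequalities $\langle\chi,\mu\rangle\ge0$ for $\chi\in\Xi'$. Identify characters with cocharacters by the standard inner product. By \eqref{eq:deg}, semistability gives $\langle\mu,d\rangle\le0$ for all $\mu\in\sigma_\Xi$. The theorems of Farkas and Carath\'eodory now give $-d=\sum b_\chi\chi$ with $b_\chi\ge0$, the sum being over a linearly independent subset of $\Xi'$. Only finitely many such subsets occur, so $\sum b_\chi\le c_1|d|$ with $c_1$ depending only on $\rho$. Therefore
\[
|d|^2=-\sum b_\chi\langle\chi,d\rangle\le c_1\max(eh,2g)\,|d|.\qedhere
\]
\end{proof}

Put $b=n(m+g)$. Fix an integer $a$ such that, with $r=ah+1-g$,
\begin{equation}\label{eq:a}
ah-m>2g-1\qquad\text{and}\qquad r>(c+1)b+2g .
\end{equation}
For a semistable pair, $F(a)$ is globally generated, $\rH^1(F(a))=0$, and $U=\rH^0(F(a))$ has dimension $N=nr$. Trivializing $\cO(a)$ generically, we regard $U$ as a $k$-subspace of $F_{\oK}$. For a $\oK$-subspace $\Phi\subset F_{\oK}$ of dimension $j\ge1$ put
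\[
\varepsilon(\Phi)=\dim_k(U\cap\Phi)-jr .
\]
Call $\Phi$ \emph{regular} if $\Phi=F'_{\oK}$ for a subbundle $F'\subset F$ such that all Harder--Narasimhan slopes of $F'(a)$ exceed $2g-1$. In that case $F'(a)$ is globally generated and $\rH^1(F'(a))=0$.

\begin{lemma}\label{lem:count}
Let $(F,s)$ be semistable. We always have $\varepsilon(\Phi)\le b$. If $\Phi=F'_{\oK}$ is regular, then $\varepsilon(\Phi)=\deg F'$. Otherwise $\varepsilon(\Phi)\le b+2g-r$.
\end{lemma}

\begin{proof}
Let $F'$ be the subbundle with generic fibre $\Phi\cap F_K$, so that $U\cap\Phi=\rH^0(F'(a))$. A semistable bundle of rank $l$ and slope $\tau$ has at most $l\max(0,\tau+1)$ independent sections. The slopes of $F'(a)$ are at most $m+ah$, so
\[
h^0(F'(a))\le(r+m+g)\rk F'.
\]
This gives the first claim. The second is Riemann--Roch. If $\Phi$ is not regular, then either $\rk F'\le j-1$ or some slope of $F'(a)$ is at most $2g-1$. In both cases $h^0(F'(a))\le(j-1)(r+m+g)+2g$.
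\end{proof}

\subsection{Existence of a quasi-projective adequate moduli space}
Consider the affine $C$-schemes
\[
\widetilde Z=\underline{\Hom}(\cO^N,\cO(a)^n)\times_CY,\qquad Z=\widetilde Z\git\SL_n .
\]
The group $\GL_N$ acts on both, through $\gamma\cdot q=q\circ\gamma^{-1}$ on the first factor. The maximal minors of $q$ are $\SL_n$-invariant; let $Z^\circ\subset Z$ be the open subset where they do not all vanish. Where a given minor is invertible, $\widetilde Z$ is the product of $\SL_n$ with a slice. Hence $\widetilde Z\to Z$ is an $\SL_n$-torsor over $Z^\circ$, and $\Sect(Z^\circ)$ parametrizes triples $(F,s,q)$ with $(F,s)\in\cX$ and $q\colon\cO^N\to F(a)$ surjective.

Put $\oW=\Sect(Z)$, an affine $S$-scheme of finite type. Let $W\subset\Sect(Z^\circ)\subset\oW$ be the open subscheme where, on fibres, $\rH^1(F(a))=0$ and $q$ induces an isomorphism on $\rH^0$. Then $[W/\GL_N]$ is an open substack of $\cX$ containing all semistable pairs.

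Let $w=(F,s,q)\in W(k)$, and identify $k^N$ with $U=\rH^0(F(a))$. A cocharacter $\lambda$ of $\GL_N$ is a grading $U=\bigoplus U_i$. The limit of $\lambda(t)w$ exists in $\oW$ if and only if it exists in $Z$ at the generic point of $C_k$. To see this, embed $Z$ equivariantly in a vector bundle: both conditions say that the components of negative weight vanish. If $\mu$ is a cocharacter of $\SL(F_{\oK})$, with filtration $F_{\oK}^{\ge i}$, then
\begin{equation}\label{eq:lim}
\lim\mu(t)\,q\,\lambda(t)^{-1}\text{ exists}\iff U_i\subset F_{\oK}^{\ge i}\text{ for all }i.
\end{equation}
Finally, write $\mu$ as a dominant cocharacter in a basis of $F_{\oK}$, and let $\Phi_j$ be the span of the first $j$ basis vectors. Since $\sum\mu_j=0$ and $\dim U=nr$, summation by parts shows that the weights of the filtration $U\cap F_{\oK}^{\ge i}$ of $U$ add up to
\begin{equation}\label{eq:omega}
\omega(\mu)=\sum_{j<n}(\mu_j-\mu_{j+1})\bigl(\dim(U\cap\Phi_j)-jr\bigr).
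\end{equation}

\begin{proposition}\label{prop:HM}
Let $w=(F,s,q)\in W(k)$.
\begin{enumerate}[(1)]
\item If $w\in\oW^\Ss$, then $(F,s)$ is semistable.
\item If $(F,s)$ is semistable and $\lim\lambda(t)w$ exists in $\oW$, then $\tr\lambda\le0$. If $\tr\lambda=0$, the limit lies in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a compatible filtration, given by a flag $(F_j)$ and a dominant $\mu$. Let $\lambda$ split the filtration $\rH^0(F^{\ge i}(a))$ of $U$. By \eqref{eq:lim}, the generic point of $\widetilde Z$ given by $(q,s)$ has a limit under $(\mu,\lambda)$. Hence $\lim\lambda(t)w$ exists, and $\omega(\mu)=\tr\lambda\le0$. As $h^0(F_j(a))-jr\ge\deg F_j$, formulas \eqref{eq:deg} and \eqref{eq:omega} show that the degree of the filtration is at most $\omega(\mu)$.

(2) We first lift the limit to $\widetilde Z$. Trivialize $F_K$, and let $y=(q,s)\in\widetilde Z(\oK)$, with image $z\in Z(\oK)$. Let $\SL_n\times\Gm$ act on $\widetilde Z_{\oK}\times\bA^1$, with $\Gm$ acting through $\lambda$ on the first factor and with weight one on the second. By (A1), the orbit closure of $(y,1)$ has closed image in $Z_{\oK}\times\bA^1$. This image contains the points $(\lambda(t)z,t)$, and hence their limit. So the orbit closure meets $\widetilde Z_{\oK}\times\{0\}$.

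By (A2), after replacing $\lambda$ by a positive multiple, there is a cocharacter $\mu$ of $\SL(F_{\oK})$ such that $y$ has a limit under $(\mu,\lambda)$. Choose a basis of $F_{\oK}$ in which $\mu$ is dominant, and let $\Xi$ be the set of weights of $s$ in this basis. Then $\mu\in\sigma_\Xi$, and \eqref{eq:lim} gives
\[
\tr\lambda\le\omega(\mu),
\]
with equality only if $\bigoplus_{l\ge i}U_l=U\cap F_{\oK}^{\ge i}$ for all $i$.

Keeping the basis fixed, formula \eqref{eq:omega} defines a linear function $\omega(\nu)=\sum(\nu_j-\nu_{j+1})\varepsilon(\Phi_j)$. Let $\nu$ be one of the chosen generators of $\sigma_\Xi$. If $\Phi_j$ fails to be regular for some $j$ with $\nu_j>\nu_{j+1}$, then Lemma \ref{lem:count} and \eqref{eq:a} give
\[
\omega(\nu)\le cb+(b+2g-r)<0 .
\]
Otherwise $\nu$ defines a filtration of $F$ by subbundles. It is compatible with $s$, and its degree is $\omega(\nu)$ by Lemma \ref{lem:count}. So $\omega(\nu)\le0$ by semistability. Since $\mu$ is a nonnegative combination of generators, we conclude that $\tr\lambda\le\omega(\mu)\le0$.

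Suppose that $\tr\lambda=0$. Then $\omega(\nu)=0$ for every generator occurring in $\mu$, so $\Phi_j$ is regular whenever $\mu_j>\mu_{j+1}$. Thus $\mu$ defines a compatible filtration of $F$ such that each $F^{\ge i}(a)$ is globally generated with vanishing $\rH^1$, and $\bigoplus_{l\ge i}U_l=\rH^0(F^{\ge i}(a))$.

The section $s$ extends over the Rees bundle. Sending $u\in U_i$ to $q(u)t^{-i}$ extends $q$, and gives a family of triples over $\bA^1$ which is $\lambda(t)w$ for $t\ne0$. At $t=0$ it identifies $U_i$ with $\rH^0(\gr^iF(a))$, and $\gr^iF(a)$ is globally generated with vanishing $\rH^1$. So the limit lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sect}]
By Proposition \ref{prop:HM} and (A3), the geometric points of $W\cap\oW^\Ss$ are exactly the triples with $(F,s)$ semistable. Hence $\cX^\Ss=[(W\cap\oW^\Ss)/\GL_N]$ is open in $\cX$ and of finite type.

Let $\pi\colon\oW^\Ss\to\overline M$ be the quotient given by (A3), and let $w$ be a geometric point of $W\cap\oW^\Ss$. By (A2), the closed orbit in the fibre of $\pi$ through $w$ contains a limit $\lim\lambda(t)w$. Some $\psi\in A_j$ with $j>0$ is nonzero on this fibre, so $\tr\lambda=0$. By Proposition \ref{prop:HM}(2) the closed orbit lies in $W$. As $W$ is open and invariant, the whole fibre lies in $W$. Therefore $W\cap\oW^\Ss$ is the preimage of the open subscheme
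\[
M=\overline M\setminus\pi(\oW^\Ss\setminus W),
\]
and $M$ is a quasi-projective adequate moduli space for $\cX^\Ss$.

For sufficiently divisible $j$, the ample line bundle $\cO_{\overline M}(j)$ pulls back to $(\det f_*F(a))^{-j}$. After shrinking $S$, choose a section of $\cO(a)$ whose divisor $\Delta$ is finite and flat over $S$. Then
\[
\det f_*F(a)\cong\det Rf_*F\otimes\det f_*(F(a)|_\Delta).
\]
The last factor is pulled back from $S$, because $\det F$ is trivial. This proves the assertion on ampleness.
\end{proof}

\section{Moduli of principal bundles}\label{sec:bundles}

\subsection{Geometrically reductive group schemes}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By (A4), the morphism $\rB\cG\to C\times\rB\SL_n$ defined by $V$ is affine. So $\rB\cG\cong[Y/\SL_n]$ with $Y$ affine of finite type over $C$. Under $\Bun_\cG\cong\Sect([Y/\SL_n])$, $V$-semistability is the notion of Definition \ref{def:ss}. Now apply Theorem \ref{thm:sect}.
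\end{proof}

\begin{remark}\label{rem:finite}
Let $\cG$ be finite and flat; its regular representation is faithful. A compatible filtration gives an action of $\Gm$ on the limiting $\cG$-bundle. This action is trivial, so the filtration is trivial. Hence every bundle is $V$-semistable, and the whole stack $\Bun_\cG$ is of finite type with a quasi-projective adequate moduli space.
\end{remark}

\subsection{Semistability}
Let $\cH$ be a connected reductive group scheme over $C_k$, and let $F$ be a faithful representation of $\cH$ with trivial determinant. A cocharacter $\lambda$ of $\cH_K$ defines a filtration of $F$, whose degree we denote by $\deg_F\lambda$.

\begin{lemma}\label{lem:compare}
Assume that $\deg_Fz=0$ for every central cocharacter $z$ of $\cH_K$. Then $\cH$ is semistable if and only if $\deg_F\lambda\le0$ for all cocharacters $\lambda$ of $\cH_K$.
\end{lemma}

\begin{proof}
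There is a finite separable cover $D\to C_k$ on which $\cH$ is generically split and is the twist of a split group $G$ by a $G^{\mathrm{ad}}$-bundle. The obstruction to lifting this bundle to $G$ lies in $\rH^2(D,Z(G))$. It is killed by a further separable cover of sufficiently divisible degree, since $\rH^2(D,\Gm)=0$ and pullback acts on $\rH^2(D,\mu_l)=\bZ/l$ by the degree. So we may assume that $\cH_D=\uAut(E_0)$ for a $G$-bundle $E_0$. Then $F_D=E_0\times^GF_0$ for a vector bundle $F_0$ on $D$ with an action of $G$.

Fix a maximal torus and a Borel subgroup $T_G\subset B\subset G$. Let $l_\chi$ and $e_\chi$ be the rank and degree of the $\chi$-weight space of $F_0$. Both are invariant under the Weyl group. Hence so are the character $\xi=\sum e_\chi\chi$ and the positive definite form
\[
\beta(\lambda,\lambda')=\sum l_\chi\langle\chi,\lambda\rangle\langle\chi,\lambda'\rangle .
\]
Given $\lambda$, choose a Borel subgroup of $P(\lambda)$ over the function field of $D$. It gives a $B$-reduction of $E_0$, of some degree $d\in X_*(T_G)$, and it identifies $\lambda$ with a dominant cocharacter of $T_G$. Filtering $F_D$ by weights, we find
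\begin{equation}\label{eq:trace}
\deg(D/C_k)\cdot\deg_F\lambda=\beta(\lambda,d)+\langle\xi,\lambda\rangle .
\end{equation}
A positive multiple of $\lambda$ is the sum of a central cocharacter of $\cH_K$ and a cocharacter of its derived group. By \eqref{eq:trace} and the hypothesis, only the latter matters, and $\xi$ vanishes on it.

For a parabolic $Q$, let $\chi_Q$ be the character $\det\Lie(Q)$. If $\lambda$ is dominant and lies in the derived group, then $\beta(\lambda,\cdot)$ is a dominant character vanishing on the connected centre. It is therefore a nonnegative combination of the $\chi_Q$ for the maximal parabolics $Q\supset B$. If $\cH$ is semistable, then so is $\cH_D$ by (A6), so $\langle\chi_Q,d\rangle\le0$ for all these $Q$. Hence $\deg_F\lambda\le0$.

Conversely, let $P\subset\cH$ be a parabolic of positive degree, and choose a maximal torus of $P_K$. On its geometric cocharacters, both $\beta$ and $\chi_P$ are Galois invariant. So there is a cocharacter $\lambda$ over $K$ such that $\beta(\lambda,\cdot)$ is a positive multiple of $\chi_P$. It lies in the derived group and $P(\lambda)=P_K$. By \eqref{eq:trace}, $\deg_F\lambda$ is a positive multiple of $\deg\Lie(P)$.
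\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $V$ be a faithful representation of $\cG$. We first modify $V_E$ so that central cocharacters have degree zero.

Let $E$ be a $\cG$-bundle on $C_{S'}$ for an $S$-scheme $S'$. The weights on $V_E$ of the radical of $\uAut(E)^\circ$ form a finite \'etale cover $C'\to C_{S'}$, and $V_E$ is the direct image of a vector bundle on $C'$. \'Etale locally on $S'$, the curve $C'$ is a disjoint union of curves with geometrically connected fibres. This gives a decomposition $V_E=\bigoplus V_j$. For $\tau\in\mathbb{Q}$, let $V_{E,\tau}$ be the sum of the $V_j$ of slope $\tau$. The decomposition
\[
V_E=\bigoplus_\tau V_{E,\tau}
\]
descends to $S'$, commutes with base change, and is preserved by $\uAut(E)^\circ$. Fixing the ranks $n_\tau$ of its summands defines an open and closed substack $\mathcal B\subset\Bun_\cG$. It suffices to treat each $\mathcal B$.

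Let $\cY\to C$ be the stack of $\cG$-torsors $E$ together with an arbitrary decomposition $V_E=\bigoplus V_\tau$ with ranks $n_\tau$. For each $\tau$ that occurs, choose a vector bundle $N_\tau=\cO(u)\oplus\cO^{v}$ on $C$ of slope $-\tau$. Put
\[
F'=\bigoplus_\tau V_\tau\otimes N_\tau,\qquad F=F'\oplus(\det F')^{-1},\qquad n=\rk F.
\]
By (A4), both morphisms in
\[
\cY\to C\times\textstyle\prod\rB\GL_{n_\tau}\to C\times\rB\SL_n
\]
are affine. So Theorem \ref{thm:sect} applies to $\cX=\Sect(\cY)$. The forgetful morphism $\cX\to\Bun_\cG$ is affine, and the canonical decomposition is a section of it over $\mathcal B$. Thus $\mathcal B$ is a closed substack of $\cX$. By (A1), it remains to show that $E\in\mathcal B(k)$ is semistable if and only if it lies in $\cX^\Ss$.

Put $\cH=\uAut(E)^\circ$. We claim that the compatible filtrations of $F$ are those defined by cocharacters of $\cH_K$. Such a cocharacter fixes the section $s$ over $K$, so its filtration is compatible.

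Conversely, a compatible filtration gives a $\Gm$-equivariant object of $\cY$ over $\bA^1_K$, with underlying $\cG$-torsor $\mathcal E$. The scheme of isomorphisms from $\mathcal E_0\times\bA^1$ to $\mathcal E$ is smooth and affine over $\bA^1_K$, and it has a $\Gm$-fixed point over $0$. Since $\Gm$ is linearly reductive, this point extends order by order to an equivariant formal section. That section sends homogeneous functions to monomials, so it is algebraic. Hence $\mathcal E$ is $E_K\times\bA^1$ with $\Gm$ acting through a cocharacter of $\cH_K$. This cocharacter preserves the decomposition of $V_E$, so it induces the given filtration on $F$. The claim follows.

A central cocharacter of $\cH_K$ acts on each $V_j$ with a single weight. Its weight spaces on $F$ are therefore sums of bundles of degree zero. So Lemma \ref{lem:compare} applies and completes the proof.
\end{proof}

\begin{remark}
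If $\cG^\circ$ is semisimple, no modification of $V$ is needed. Semistability is then the same as $V$-semistability for every faithful $\cG\subset\SL(V)$, and Theorem \ref{thm:flat} gives an explicit ample line bundle.
\end{remark}

\subsection{Projectivity}
We prove semistable reduction for inner forms of split groups, and then descend it along a Galois cover. In this subsection $R$ is a complete discrete valuation ring with algebraically closed residue field and fraction field $L$.

\begin{lemma}\label{lem:inner}
Let $D$ be a smooth projective curve over $R$ with geometrically connected fibres, and let $\cH$ be an inner form over $D$ of a split connected reductive group $G$. After an extension of $R$, every semistable $\cH$-bundle $E$ on $D_L$ extends to a semistable bundle on $D$.
\end{lemma}

\begin{proof}
Assume first that $\cH=G$ is adjoint. If $D$ has genus $g_D=0$, then by Grothendieck's classification $E$ becomes trivial after a finite extension, and there is nothing to prove. Let $g_D\ge1$, and let $\mathcal C$ be the connected component of $\Bun_G$ containing $E$. It is smooth over $R$, hence irreducible.

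After a finite extension of $L$, the bundle $E$ has a Borel reduction \cite{DS}, and so it degenerates to a bundle induced from a split torus. Line bundles extend from the generic fibre to $D$. Thus $\mathcal C$ meets the special fibre.

The semistable bundles are dense in the special fibre. Indeed, an unstable bundle comes from a component of $\Bun_P$, for a parabolic $P$, on which the adjoint bundle has degree $\delta>0$. This component has dimension
\[
(g_D-1)\dim P-\delta<(g_D-1)\dim G .
\]
There are countably many such components, they map representably to $\Bun_G$, and density can be checked over an uncountable field.

It follows that the moduli space $M$ of $\mathcal C^\Ss$, given by Theorem \ref{thm:main}(1), is irreducible and has nonempty special fibre. This fibre is proper by (A7). Since $R$ is complete and $M$ is separated, \cite[5.5.1]{EGA} gives an open and closed subscheme of $M$ which is proper over $R$ and contains the special fibre. So $M$ is proper, and $E$ extends by (A5).

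In general, consider the central isogeny $\cH\to\cH'=\cH^{\mathrm{ad}}\times\cH^{\mathrm{ab}}$. Its kernel is a product of groups $\mu_l$, and $\cH^{\mathrm{ab}}$ is a split torus. Twisting identifies $\cH^{\mathrm{ad}}$-bundles with $G^{\mathrm{ad}}$-bundles and preserves semistability. By the first case we may assume that the $\cH'$-bundle induced by $E$ extends to a semistable bundle $E'$ on $D$.

The obstruction to lifting $E'$ to $\cH$ vanishes on $D_L$. We have $\Pic(D)=\Pic(D_L)$, and $\rH^2(D,\Gm)\to\rH^2(D_L,\Gm)$ is injective because $D$ is regular. By the Kummer sequence, $\rH^2(D,\mu_l)\to\rH^2(D_L,\mu_l)$ is injective. So $E'$ lifts to an $\cH$-bundle $E_1$.

On $D_L$, the bundles $E$ and $E_1$ differ by $\mu_l$-torsors, that is, by line bundles with a trivialization of their $l$-th power. Such a line bundle extends to $D$, and the divisor of the trivialization is a multiple of the special fibre. After extracting an $l$-th root of a uniformizer, the torsor therefore extends. Twisting $E_1$ by these torsors gives an extension of $E$. It is semistable because $E'$ is.
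\end{proof}

For an action of a finite group $\Sigma$ on a stack $\mathcal Z$, let $\mathcal Z^\Sigma$ be the stack of $\Sigma$-equivariant objects. The next lemma does not require $|\Sigma|$ to be invertible. The use of Kempf's parabolic to prove finiteness of a morphism of quotients is a known device; compare \cite{Mar}.

\begin{lemma}\label{lem:fixed}
Let $\mathcal Z$ be a stack of finite type over $S$ which is the quotient of an algebraic space by a general linear group, and which has an adequate moduli space $M$ quasi-projective over $S$. Let $\Sigma$ act on $\mathcal Z$ over $S$. Then $\mathcal Z^\Sigma$ has an adequate moduli space which is finite over $M$.
\end{lemma}

\begin{proof}
Choose a vector bundle on $\mathcal Z$ whose frame bundle is an algebraic space, and replace it by the sum of its $\Sigma$-translates. Its frame bundle $W$ has commuting actions of $\Sigma$ and $G=\GL_N$, with $\mathcal Z=[W/G]$. The morphism $W\to M$ is affine by (A4). We have $\mathcal Z^\Sigma=[W'/G]$ for the closed subscheme
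\[
W'=\{(w,\varphi):\varphi(\sigma)\sigma w=w\text{ for all }\sigma\in\Sigma\}\subset W\times\Hom(\Sigma,G).
\]
The scheme $M$ is covered by $\Sigma$-stable affine open subsets, so we may assume that $S$ and $W$ are affine. We must show that $W'\git G\to W\git G$ is finite. Embedding $W$ equivariantly and using (A1), we reduce to the case where $W$ is a representation of $\Sigma\times G$.

Scaling $w$ makes $A=\cO(W')^G$ a finitely generated graded algebra, with $A_0=\cO(\Hom(\Sigma,G))^G$. A representation of $\Sigma$ over the fraction field of a discrete valuation ring has an invariant lattice. Hence $\Spec A_0$ is proper over $S$, and so it is finite.

Let $I\subset A$ be the ideal generated by the homogeneous elements of positive degree in $\cO(W)^G$. A geometric point of $\Spec A/I$ lifts to a pair $(w,\varphi)$ with $0\in\overline{Gw}$. If $w\ne0$, then (A2) and the equation $\varphi(\sigma)\sigma w=w$ show that $\varphi(\Sigma)$ normalizes $P(w)$. So $\varphi(\Sigma)\subset P(w)=P(\lambda)$, where $\lim\lambda(t)w=0$. Thus $\lim\lambda(t)(w,\varphi)$ exists and has the form $(0,\varphi')$.

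It follows that every homogeneous element of positive degree in $A$ is nilpotent modulo $I$. Hence $A/I$ is finite over $S$. By the graded Nakayama lemma, $A$ is finite over $\cO(W)^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The space $M_\Gamma$ exists and is quasi-projective over $S$ by Remark \ref{rem:finite}. It is quasi-finite because $\pi_1(C_k)$ is topologically finitely generated, so that $\rH^1(C_k,\Gamma)$ is finite. As $M$ is quasi-projective over $S$, it suffices to check the existence part of the valuative criterion for $M\to M_\Gamma$.

By (A5) we are reduced to the following situation. We have $S=\Spec R$, a $\Gamma$-torsor $\mathcal P$ on $C$, and a semistable $\cG$-bundle $E$ on $C_L$ lifting $\mathcal P_L$. We must extend $E$ to a semistable bundle on $C$, after an extension of $R$.

Since $C$ is normal, the based root datum of $\cG^\circ$ has finite monodromy. Choose a connected finite \'etale Galois cover $D\to C$, with group $\Sigma$, on which $\mathcal P$ is trivial and $\cH=\cG^\circ_D$ is an inner form of a split group. The fibres of $D$ are geometrically connected because $R$ is strictly henselian.

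The group $\Sigma$ acts on the stack of lifts of $\mathcal P_D$ to a $\cG_D$-bundle. A trivialization of $\mathcal P_D$ identifies this stack with $\Bun_\cH$. By \'etale descent, $\Bun_\cH^\Sigma$ is the stack of lifts of $\mathcal P$ to a $\cG$-bundle. The action preserves semistability, and by (A6) a lift of $\mathcal P$ is semistable if and only if its pullback to $D$ is.

Let $\mathcal Z$ be the connected component of $\Bun_\cH^\Ss$ containing $E_D$. It is $\Sigma$-stable, because $E_D$ is equivariant. By part (1) and its proof, $\mathcal Z$ is a quotient stack with a quasi-projective adequate moduli space. This space is proper over $R$ by Lemma \ref{lem:inner}. By Lemma \ref{lem:fixed}, $\mathcal Z^\Sigma$ also has a proper adequate moduli space. So $E\in\mathcal Z^\Sigma(L)$ extends by (A5), as required.

It remains to prove the last sentence of the theorem. Over a field, $M_\Gamma$ is finite. If the order of $\Gamma$ is invertible, then every $\Gamma$-torsor on $C_L$ extends to $C_R$ after a finite extension of $R$. This is Grothendieck's specialization theorem \cite[X, 3.8 and 3.9]{SGA1}, applied to a finite \'etale cover on which $\Gamma$ is constant. Hence $M_\Gamma$ is proper over $S$, and so it is finite.
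\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
We use the decomposition of \cite[Section 3.1]{ORT}. The group $\Gamma$ is \'etale, separated and quasi-finite over $C$. Its torsors deform uniquely and have finite automorphism groups. So in any characteristic $\Bun_\Gamma$ is a disjoint union of stacks $\rB\Aut(\mathcal P)$.

Let $E$ be a $\cG$-bundle, let $\mathcal P$ be the induced $\Gamma$-torsor, and put $\cH=\uAut(E)^\circ$ and $A=\Aut(\mathcal P)$. Twisting by $E$ identifies the fibre of $\Bun_\cG\to\Bun_\Gamma$ at $\mathcal P$ with $\Bun_\cH$. Thus $\Bun_\cH\to\Bun_\cG$ is an $A$-torsor over an open and closed substack containing $E$. It preserves the groups $\uAut(-)^\circ$, so it preserves and reflects semistability.

Every connected component of $\Bun_\cG^\Ss$ therefore has the form $[\mathcal Z/A]$, where $\mathcal Z$ is a finite union of components of some $\Bun_\cH^\Ss$. By Theorem \ref{thm:main}, $\mathcal Z$ has a projective adequate moduli space $M'$. Both morphisms in
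\[
[\mathcal Z/A]\to[M'/A]\to M'/A
\]
are adequately affine and preserve the structure sheaf under direct image. Hence the projective scheme $M'/A$ is the required moduli space.
\end{proof}

\subsection{Examples}\label{sec:examples}
The first example shows that $M_\Gamma$ cannot be replaced by $S$ in Theorem \ref{thm:main}(2). The second shows that quasi-projective cannot be replaced by projective in Theorem \ref{thm:flat}.

\begin{example}\label{ex:wild}
Let $R$ have residue characteristic $p$. Let $C$ be an elliptic curve over $R$ with supersingular special fibre, whose generic fibre is ordinary or of characteristic zero. Take $\cG=\bZ/p$. The geometric generic fibre has a nontrivial $\cG$-torsor. This torsor does not extend over any extension of $R$: it would be trivial on the geometric special fibre, and hence on the geometric generic fibre. By (A5), the moduli space is not proper over $R$.
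\end{example}

\begin{example}\label{ex:alpha}
Let $C$ be a supersingular elliptic curve over $k$ and take $\cG=\alpha_p$. All bundles are semistable by Remark \ref{rem:finite}. Frobenius vanishes on $\rH^1(C,\cO)$, so the map $\rH^1(C,\alpha_p)\to\rH^1(C,\cO)=k$ is bijective. The inclusion $\alpha_p\subset\mathbb{G}_a$ therefore gives a surjective morphism from the moduli space of $\Bun_{\alpha_p}$ to $\bA^1$. So this moduli space is not projective.
\end{example}

\end{document}
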